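\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vp}{v_{\perp}}
\newcommand{\vt}{v_{\parallel}}
\newcommand{\up}{u_{\perp}}
\newcommand{\ut}{u_{\parallel}}
\newcommand{\rp}{r_{\perp}}
\newcommand{\rt}{r_{\parallel}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\d}{\mathrm{d}}

\title{A Short Proof of the Convergence Rate of a Collisionless Gas
With Cercignani-Lampis Boundary Condition}
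\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Bernou's theorem on the $L^1$ relaxation of free
transport in a bounded $C^2$ domain, with Cercignani-Lampis boundary condition
and variable wall temperature. A scaling property of the reflection kernel and a
Doeblin-Harris condition give a closed renewal inequality for the $L^1$ norm,
which is solved by one induction. No subgeometric Harris theorem, weighted
Lyapunov inequality or interpolation is needed. The argument also reaches the
endpoint rate $t^{-(d+1)}$ for the difference of two solutions, requires no
weight at large velocities, and works in every dimension $d\ge 2$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Model and boundary condition}

Let $\Omega\subset\RR^d$, $d\ge2$, be bounded, open, connected and of class
$C^2$, with outward unit normal $n_x$. Put $G=\Omega\times\RR^d$,
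\[
\Sigma_\pm^x=\{v\in\RR^d:\pm v\cdot n_x>0\},\qquad
\Sigma_\pm=\{(x,v):x\in\pO,\ v\in\Sigma_\pm^x\},
\]
and let $\gamma_\pm$ be the traces on $\Sigma_\pm$. The density of a
collisionless gas in $\Omega$ solves
\begin{equation}\label{eq:pb}
\left\{
\begin{array}{ll}
\partial_t f+v\cdot\nabla_x f=0 &\text{in }(0,\infty)\times G,\\
\gamma_-f=K\gamma_+f &\text{on }(0,\infty)\times\Sigma_-,\\
f(0,\cdot)=f_0 &\text{in }G,
\end{array}
\right.
\end{equation}
where $K\phi(t,x,v)=\int_{\Sigma_+^x}\phi(t,x,u)R(u\to v;x)\,|u\cdot n_x|\,\d u$.
The kernel of Cercignani and Lampis \cite{CL} is
\begin{equation}\label{eq:R}
\begin{split}
R(u\to v;x)={}&\frac{1}{\alpha(2\pi\beta)^{\frac{d-1}2}}\,
I_0\Big(\frac{\sqrt{1-\rp}\,|\up||\vp|}{\alpha}\Big)\\
&\times\exp\Big(-\frac{|\vp|^2+(1-\rp)|\up|^2}{2\alpha}
-\frac{|\vt-(1-\rt)\ut|^2}{2\beta}\Big).
\end{split}
\end{equation}
Here $\vp=(v\cdot n_x)n_x$ and $\vt=v-\vp$, likewise for $u$, and
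\[
\alpha=\theta(x)\rp,\qquad \beta=\theta(x)\rt(2-\rt),\qquad
I_0(y)=\frac1\pi\int_0^\pi e^{y\cos\varphi}\,\d\varphi
=\frac1\pi\int_0^\pi\cosh(y\cos\varphi)\,\d\varphi .
\]
The function $\theta$ is the temperature of the wall and $\rp,\rt$ are the
accommodation coefficients. The choice $\rp=\rt=1$ is diffuse reflection. For any
other choice, a particle leaving the wall remembers part of the velocity with
which it arrived.

\subsection{Known convergence rates towards the steady state}

For diffuse reflection and under spherical symmetry, Aoki and Golse \cite{AG}
obtained the rate $t^{-1}$ from a renewal equation for the wall flux, and Kuo,
Liu and Tsai \cite{KLT} obtained the rate $t^{-d}$. The symmetry was removed, at
the cost of logarithmic factors, by Bernou and Fournier \cite{BF} with a coupling,
and by Bernou \cite{B20} with the subgeometric Harris theorem of Ca\~nizo and
Mischler \cite{CM}. Jin and Kim \cite{JK} used a related method to get pointwise
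bounds in strictly convex domains. Lods and Mokhtar-Kharroubi \cite{LM} treated
other diffuse kernels by Tauberian arguments.

For the kernel \eqref{eq:R}, the rate of convergence is due to Bernou \cite{B22}.
His proof has three parts. The first is a family of weighted Lyapunov
inequalities, based on a partial estimate of the wall flux. The second is a
Doeblin-Harris condition, based on a geometric result of Evans \cite{Ev}. The
third is a subgeometric Harris argument, with two modified norms and
interpolation. The extension to collisional models in \cite{B23} also goes through
Lyapunov inequalities and Harris' theorems. We replace the first part by two
elementary lemmas and the third by a scalar induction, and we give a short
self-contained proof of the second.

\subsection{Hypotheses and main results}

We assume that $\rp\in(0,1]$, that $\rt\in(0,2)$, and that $\theta$ is a Borel
function with $0<\theta_0\le\theta\le\theta_1<\infty$. For
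$(x,v)\in G\cup\Sigma_-$, the time left before the next collision with the wall is
\[
\sigma(x,v)=\inf\{t>0:x+tv\in\pO\}.
\]
For $h\in L^1(G)$ and $p>0$ we write $\langle h\rangle=\int_Gh$ and
\[
\|h\|_{m_p}=\int_G\big(1+\sigma+\sqrt{|v|}\,\big)^p\,|h|,\qquad
[h]_p=\sup_{s\ge0}\,(1+s)^p\int_{\{\sigma>s\}}|h| .
\]
The first norm is the one used in \cite{B22}. Since $\sigma>0$ on $G$, and by
Markov's inequality,
\[
\|h\|_{L^1}\le[h]_p\le\|h\|_{m_p}.
\]
Let $(S_t)_{t\ge0}$ be the positive, mass-preserving semigroup on $L^1(G)$ which
solves \eqref{eq:pb}; see Section~\ref{sec:setting}.

\begin{thm}\label{thm:main}
There is a constant $C$ such that, for all $p\in(0,d+1]$, all $t\ge0$ and all
$f,g\in L^1(G)$ with $\langle f\rangle=\langle g\rangle$,
\[
\|S_t(f-g)\|_{L^1}\le\frac{C}{(1+t)^p}\,[f-g]_p
\le\frac{C}{(1+t)^p}\,\|f-g\|_{m_p}.
\]
\end{thm}

Bernou's main result \cite[Theorem 1]{B22} is the bound by $\|f-g\|_{m_p}$ for
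$d\in\{2,3\}$, continuous $\theta$, and $p=d+1-\epsilon$ with
$\epsilon\in(0,\frac12)$. The endpoint exponent $d+1$ was anticipated in
\cite[Section 1.2]{BF}, for Maxwell's boundary condition and Dirac initial data.
The following consequence contains \cite[Theorem 2 and Corollary 3]{B22}.

\begin{coroll}\label{cor:steady}
Problem \eqref{eq:pb} has exactly one non-negative steady state $f_\infty$ of mass
$1$. It satisfies $[f_\infty]_d<\infty$, and $\|f_\infty\|_{m_p}<\infty$ for
$0<p<d$. For $f\in L^1(G)$ of mass $1$ and $p\in(0,d]$,
\[
\|S_tf-f_\infty\|_{L^1}\le\frac{C}{(1+t)^p}\,[f-f_\infty]_p .
\]
In particular, $\|S_tf-f_\infty\|_{L^1}=O(t^{-d})$ if $f$ is also bounded.
\end{coroll}

\subsection{Proof strategy}

Let $\langle h\rangle=0$ and, for integers $k\ge0$, set
\begin{equation}\label{eq:ab}
a_k=\|S_kh\|_{L^1},\qquad b_k(s)=\int_{\{\sigma>s\}}|S_kh| .
\end{equation}
We show that for each $L\ge1$ there are an integer $T\ge1$ and $\delta\in(0,1]$
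such that
\begin{align}
a_{k+T}&\le(1-\delta)\,a_k+2\delta\,b_k(L),\label{eq:A}\\
b_k(L)&\le b_0(L+k)+C_0\sum_{j=0}^{k-1}\frac{a_{k-1-j}}{(L+j)^{d+1}},\label{eq:B}
\end{align}
where $C_0$ does not depend on $L$. Inserting \eqref{eq:B} in \eqref{eq:A} gives a
renewal inequality for $(a_k)$ whose kernel has mass $1-\delta+O(\delta L^{-d})$.
For large $L$ this is less than $1$, however small $\delta$ may be. So $a_k$
decays as fast as the slower of the source and the kernel, which is
Theorem~\ref{thm:main}.

The system closes because both inequalities are uniform in the velocity. For
\eqref{eq:B}, we do not count collisions. We compare flights longer than $s$ with
flights longer than $1$, of which at most one can start in a unit time interval.
For \eqref{eq:A}, we observe that the speed of a fast particle decreases
geometrically from one collision to the next, so that it slows down in a time
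independent of its initial speed.

Several ingredients are borrowed. The Gaussian description of \eqref{eq:R} is
that of \cite{Lord,B22}, and the particle process is the analogue of the one in
\cite{BF}. A Doeblin-Harris condition on sublevel sets of $\sigma$ comes from
\cite{B20,B22}. The passage from it to \eqref{eq:A} is Doeblin's argument, as in
\cite{CM} and in \cite{JK}, where $b_k(L)$ is called the unreachable defect and is
controlled by weighted norms. Lemma~\ref{lem:geom} is a variant of
\cite[Proposition 1.7]{Ev} and of the semicontinuity argument in
\cite[Section 4]{B22}. That a defective renewal equation inherits the polynomial
tail of its kernel is classical \cite{CNW}. All of these are proved below in the
form in which we use them.

\subsection{Plan of the paper}

Section~\ref{sec:setting} describes $S_t$ through the motion of one particle.
Section~\ref{sec:slowfast} treats slow and fast particles, and
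Section~\ref{sec:DH} proves the Doeblin-Harris condition.
Section~\ref{sec:main} proves Theorem~\ref{thm:main} and then
Corollary~\ref{cor:steady}.

\section{Setting and elementary properties}\label{sec:setting}

\subsection{Notations and reflection kernel}

Let $D$ be the diameter of $\Omega$, so that $\sigma(x,v)\le D/|v|$, and let
$\zeta$ be the surface measure on $\pO$. We use two standard facts about bounded
$C^2$ domains. First, there is $\rho>0$ such that the open ball
$B(x-\rho n_x,\rho)$ lies in $\Omega$ for every $x\in\pO$. Hence
\begin{equation}\label{eq:ball}
\sigma(x,v)>1\qquad\text{for all }v\in B_x:=B(-\rho n_x,\rho)\subset\Sigma_-^x .
\end{equation}
Second, for either choice of sign, almost every point of $G$ can be written
uniquely as $(y\mp sv,v)$ with $(y,v)\in\Sigma_\pm$ and $0<s<\sigma(y,\mp v)$, and
\begin{equation}\label{eq:cov}
\d x\,\d v=|v\cdot n_y|\,\d s\,\d\zeta(y)\,\d v .
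\end{equation}
In particular, free flight from $\Sigma_-$ to $\Sigma_+$ preserves the measure
$|v\cdot n_y|\,\d\zeta(y)\,\d v$. We set
\[
\kappa_0=\max\big(\sqrt{1-\rp},\,|1-\rt|\big)<1,\qquad
\kappa=\frac{1+\kappa_0}2,\qquad C_1=\sqrt{(d+1)\theta_1}.
\]

\begin{lemma}\label{lem:kernel}
For $x\in\pO$ and $u\in\RR^d$, the function $v\mapsto R(u\to v;x)|v\cdot n_x|$ on
$\Sigma_-^x$ is the density of a random vector $V$, and the following hold.
\begin{enumerate}[(i)]
\item $|V|\le\kappa_0|u|+\sqrt{\theta_1}\,|W|$, where $W$ is a standard Gaussian
vector of dimension $d+1$.
\item For each $M>0$ there is $c_M>0$, independent of $x$, such that
$R(u\to v;x)\ge c_M$ when $|u|,|v|\le M$. Moreover $\PP(\sigma(x,V)>1)$ is bounded
away from $0$ for $x\in\pO$ and $|u|\le M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $W=(W',W'')$ standard Gaussian in $n_x^\perp\times\RR^2$ and put
\[
V=(1-\rt)\ut+\sqrt\beta\,W'
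-\Big|\big(\sqrt{1-\rp}\,|\up|,0\big)+\sqrt\alpha\,W''\Big|\,n_x .
\]
By polar coordinates, $|(m,0)+\sqrt\alpha\,W''|$ has density
$\frac r\alpha e^{-(r^2+m^2)/(2\alpha)}I_0(mr/\alpha)$ at $r>0$. So $V$ has the
required density, and (i) is the triangle inequality in $n_x^\perp\times\RR^2$.
The first claim in (ii) follows from \eqref{eq:R} and $I_0\ge1$. The second
follows from the first and \eqref{eq:ball}.
\end{proof}

\subsection{The particle and the associated semigroup}

Let $z=(x,v)\in G$ with $v\ne0$, and put $T_0=\sigma(z)$, $X_0=x+T_0v$, $U_0=v$.
Let $\FF_k$ be the history up to $(T_k,X_k,U_k)$. Given $\FF_k$, draw $U_{k+1}$
with the law of Lemma~\ref{lem:kernel} for $(x,u)=(X_k,U_k)$, and set
\[
\tau_{k+1}=\sigma(X_k,U_{k+1}),\qquad T_{k+1}=T_k+\tau_{k+1},\qquad
X_{k+1}=X_k+\tau_{k+1}U_{k+1}.
\]
Thus the particle hits the wall at time $T_k$, at the point $X_k$, with velocity
$U_k$. Its state is $Z_t=(x+tv,v)$ for $t<T_0$, and
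$Z_t=(X_k+(t-T_k)U_{k+1},U_{k+1})$ for $T_k\le t<T_{k+1}$. We write $\PP_z$ and
$\EE_z$ for the corresponding probability and expectation.

\begin{lemma}\label{lem:semigroup}
Almost surely $T_k\to\infty$. If $Z_0$ has a density $f_0$, then $Z_t$ has a
density $f(t,\cdot)$, and $f$ is the only non-negative solution of \eqref{eq:pb}
whose mass stays equal to $1$.
\end{lemma}

As usual, a solution is constant along free flights, and its traces are its values
at their endpoints.

\begin{proof}
By Lemma~\ref{lem:kernel}(i), $\EE_z|U_k|$ is bounded, so $\liminf_k|U_k|<\infty$
almost surely by Fatou's lemma. By (ii), $\sum_k\PP_z(\tau_{k+1}>1\mid\FF_k)=\infty$
almost surely. L\'evy's conditional Borel-Cantelli lemma then gives $\tau_k>1$
infinitely often.

Let $f^0$ solve the transport equation with datum $f_0$ and zero inflow, and let
$f^{k+1}$ solve it with zero datum and inflow $K\gamma_+f^k$. By \eqref{eq:cov} and
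induction, $(T_k,X_k,U_k)$ has density $|v\cdot n_y|\gamma_+f^k(t,y,v)$,
$(T_k,X_k,U_{k+1})$ has density $|v\cdot n_y|K\gamma_+f^k(t,y,v)$, and
$f^k(t,\cdot)$ is the density of $Z_t$ on the event that exactly $k$ collisions
occur in $[0,t]$. So $f=\sum_kf^k$ is the density of $Z_t$ and solves
\eqref{eq:pb}. By induction again, any non-negative solution dominates all the
partial sums. If it has mass $1$, it therefore equals $f$.
\end{proof}

Thus $S_tf_0$ is the density of $Z_t$ when $f_0$ is a probability density. By
linearity, $|S_t\phi|\le S_t|\phi|$, $\langle S_t\phi\rangle=\langle\phi\rangle$
and $\|S_t\phi\|_{L^1}\le\|\phi\|_{L^1}$ for all $\phi\in L^1(G)$.

\section{Control of slow and fast particles}\label{sec:slowfast}

\begin{lemma}[Long flights]\label{lem:ratio}
There is $C_0\ge1$ such that, for all $x\in\pO$, $u\in\RR^d$ and $s\ge1$, the
vector $V$ of Lemma~\ref{lem:kernel} satisfies
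\[
\PP(\sigma(x,V)>s)\le C_0\,s^{-d-1}\,\PP(\sigma(x,V)>1).
\]
\end{lemma}

\begin{proof}
Let $\theta_*=\theta_0\min(\rp,\rt(2-\rt))$,
$C_0=e^{2\rho^2/\theta_*}(D/\rho)^{d+1}$ and $\lambda=\rho s/D$. If $\lambda\le1$
then $C_0s^{-d-1}\ge1$ and there is nothing to prove, so assume $\lambda>1$.

Expand the last square in \eqref{eq:R}. For any Borel set $A\subset\Sigma_-^x$
invariant under $\vt\mapsto-\vt$, we get
\[
\PP(V\in A)=c\int_Ae^{-Q(v)}F(v)\,\d v,\qquad
F(v)=|\vp|\,I_0(\mu|\vp|)\cosh(\omega\cdot\vt),
\]
where $c>0$, $\mu\ge0$ and $\omega\in n_x^\perp$ do not depend on $v$, and
$Q(v)=\frac{|\vp|^2}{2\alpha}+\frac{|\vt|^2}{2\beta}\le\frac{|v|^2}{2\theta_*}$.
This applies to the ball $B_x$ and to the half-ball
$H=\{v\in\Sigma_-^x:|v|<D/s\}$. The map $v\mapsto w=\lambda v-\rho n_x$ sends $H$
into $B_x$, with $w_\parallel=\lambda\vt$ and $|w_\perp|\ge\lambda|\vp|$. Since
$I_0$ and $\cosh$ are even and increase on $\RR_+$, we have
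$F(w)\ge\lambda F(v)$. As $\d w=\lambda^d\,\d v$, and $|w|\le2\rho$ on $B_x$,
\[
\PP(V\in H)\le c\int_HF\le\frac{c}{\lambda^{d+1}}\int_{B_x}F
\le\frac{e^{2\rho^2/\theta_*}}{\lambda^{d+1}}\,\PP(V\in B_x).
\]
Finally, $\sigma(x,V)>s$ implies $V\in H$, and $V\in B_x$ implies $\sigma(x,V)>1$.
\end{proof}

The events $\{T_k\le T_0+1,\ \tau_{k+1}>1\}$, $k\ge0$, are pairwise disjoint,
because each of them forces $T_{k+1}>T_0+1$. Conditioning on $\FF_k$, we deduce
that for all $z$ and $s\ge1$,
\begin{equation}\label{eq:long}
\sum_{k\ge0}\PP_z(T_k\le T_0+1,\ \tau_{k+1}>s)
\le\frac{C_0}{s^{d+1}}\sum_{k\ge0}\PP_z(T_k\le T_0+1,\ \tau_{k+1}>1)
\le\frac{C_0}{s^{d+1}} .
\end{equation}

\begin{prop}\label{prop:tail}
For all $\phi\in L^1(G)$, $t\in[0,1]$ and $s\ge1$,
\[
\int_{\{\sigma>s\}}|S_t\phi|\le\int_{\{\sigma>s+t\}}|\phi|
+\frac{C_0}{s^{d+1}}\,\|\phi\|_{L^1}.
\]
\end{prop}

\begin{proof}
If $t<T_0$ then $\sigma(Z_t)=\sigma(z)-t$. If $T_k\le t<T_{k+1}$ then $T_k\le1$ and
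$\sigma(Z_t)\le\tau_{k+1}$. So \eqref{eq:long} gives
$\PP_z(\sigma(Z_t)>s)\le\one_{\{\sigma(z)>s+t\}}+C_0s^{-d-1}$. Integrate against
$|\phi(z)|\,\d z$ and use $|S_t\phi|\le S_t|\phi|$.
\end{proof}

\begin{lemma}[Slowing down in bounded time]\label{lem:cool}
There are constants $M\ge D$ and $t_0>0$, and a finite $(\FF_k)$-stopping time $N$,
such that for all $z$,
\[
\PP_z\big(|U_N|\le M,\ T_N\le T_0+t_0\big)\ge\tfrac12 .
\]
\end{lemma}

\begin{proof}
Take $M=\max\big(\frac{4C_1}{(1-\kappa)^2},\frac{D}{1-\kappa}\big)$. Let $N$ be the
first $k\ge0$ such that either $|U_k|\le M$, or $k\ge1$ and
$|U_k|>\kappa|U_{k-1}|$. Before $N$, the speeds exceed $M$ and each is at most
$\kappa$ times the previous one. Hence $N$ is finite and
\begin{equation}\label{eq:geo}
\sum_{k<N}\frac1{|U_k|}\le\frac1{(1-\kappa)M}.
\end{equation}
This sum controls both the probability of failure and the time spent. Since
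$\kappa-\kappa_0=1-\kappa$, Lemma~\ref{lem:kernel}(i) and Markov's inequality give
$\PP_z(|U_{k+1}|>\kappa|U_k|\mid\FF_k)\le\frac{C_1}{(1-\kappa)|U_k|}$. Therefore
\[
\PP_z(|U_N|>M)\le\sum_{k\ge0}\PP_z\big(k<N,\ |U_{k+1}|>\kappa|U_k|\big)
\le\frac{C_1}{1-\kappa}\,\EE_z\sum_{k<N}\frac1{|U_k|}\le\frac14 .
\]
If $N\ge1$, then $\tau_k\le D/|U_k|$ and \eqref{eq:geo} give $T_{N-1}\le T_0+1$. So
$\PP_z(N\ge1,\ \tau_N>4C_0)\le\frac14$ by \eqref{eq:long}, and we may take
$t_0=1+4C_0$.
\end{proof}

\section{Doeblin-Harris condition}\label{sec:DH}

For $x,y\in\pO$, write $x\leftrightarrow y$ if the open segment from $x$ to $y$
lies in $\Omega$, $(y-x)\cdot n_x<0$ and $(x-y)\cdot n_y<0$. Define
\[
J_1(x,y)=\one_{\{x\leftrightarrow y\}}\,|(y-x)\cdot n_x|\,|(y-x)\cdot n_y|,\qquad
J_{k+1}(x,y)=\int_{\pO}J_k(x,x')J_1(x',y)\,\d\zeta(x').
\]

\begin{lemma}\label{lem:geom}
There are $\ell\ge1$ and $c_\Omega>0$ such that $J_1+\dots+J_\ell\ge c_\Omega$ on
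$\pO\times\pO$.
\end{lemma}

\begin{proof}
\textbf{Step 1: the relation $\leftrightarrow$ is open.} Let $x\leftrightarrow y$.
For $(x',y')$ near $(x,y)$, the segment from $x'$ to $y'$ is uniformly transversal
to $\pO$ at both ends. So two end pieces of it, of fixed length, lie in the
interior balls of radius $\rho$ at $x'$ and $y'$. The rest of it is close to a
compact subset of $\Omega$. Hence $x'\leftrightarrow y'$.

\smallskip
\textbf{Step 2: every $x$ is related to some $y$.} The critical points of the $C^1$
map $y\mapsto\frac{y-x}{|y-x|}$, from $\pO\setminus\{x\}$ to the unit sphere, are
those with $(y-x)\cdot n_y=0$. By Sard's theorem, some unit vector
$e\in\Sigma_-^x$ is not a critical value. Then
$x\leftrightarrow x+\sigma(x,e)e$.

\smallskip
\textbf{Step 3: any two points are joined by a chain
$x\leftrightarrow\dots\leftrightarrow y$.} By Steps 1 and 2, being so joined is an
equivalence relation with open classes. As $\pO$ is compact, there are finitely
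many classes $\Gamma_i$, and they are compact. The sets
\[
\Omega_i=\{q\in\Omega:\dist(q,\Gamma_i)=\dist(q,\pO)\}
\]
are closed in $\Omega$ and cover it. They are non-empty, since
$x-\rho n_x\in\Omega_i$ for $x\in\Gamma_i$. They are disjoint: two distinct nearest
boundary points $x,y$ of $q\in\Omega$ are the ends of a chord of a ball contained
in $\Omega$ and tangent to $\pO$ at $x$ and $y$, so $x\leftrightarrow y$. Since
$\Omega$ is connected, there is only one class.

\smallskip
\textbf{Step 4.} By Step 1, $J_1$ is lower semicontinuous, and by Fatou's lemma so
is each $J_k$. Also by Step 1, $J_k(x,y)>0$ whenever a chain of $k$ segments joins
$x$ to $y$. So the open sets $\{J_k>0\}$ cover the compact set $\pO\times\pO$, and
$J_1+\dots+J_\ell$ is positive everywhere for some $\ell$. Being lower
semicontinuous, this sum attains its minimum.
\end{proof}

\begin{prop}\label{prop:DH}
For every $L\ge1$ there are an integer $T\ge1$ and a function $\nu\ge0$ on $G$, with
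$\delta:=\langle\nu\rangle\in(0,1]$, such that
\[
S_T\phi\ge\nu\int_{\{\sigma\le L\}}\phi\qquad
\text{for all non-negative }\phi\in L^1(G).
\]
\end{prop}

\begin{proof}
Take $M,t_0,N$ from Lemma~\ref{lem:cool} and $\ell,c_\Omega$ from
Lemma~\ref{lem:geom}. Fix an integer $T\ge L+t_0+\ell+2$, put
$c=\min(1,c_MT^{-d-2})$, and let $z\in G$ with $\sigma(z)\le L$.

\smallskip
\textbf{Step 1: one flight.} If $x\leftrightarrow y$, the velocity $v=(y-x)/\tau$
leads from $x$ to a collision at $y$ after time $\tau$. For fixed $x$, the map
$(y,\tau)\mapsto v$ is injective, with Jacobian $\tau^{-d-1}|(y-x)\cdot n_y|$. Thus
\[
|v\cdot n_x|\,\d v=\tau^{-d-2}J_1(x,y)\,\d\zeta(y)\,\d\tau .
\]
A flight of duration $\tau\ge1$ has speed at most $D\le M$. So, if $|U_k|\le M$,
Lemma~\ref{lem:kernel}(ii) gives
\begin{equation}\label{eq:onestep}
\PP_z\big(|U_{k+1}|\le M,\ X_{k+1}\in\d y,\ \tau_{k+1}\in\d\tau\mid\FF_k\big)
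\ge c\,J_1(X_k,y)\,\one_{[1,T]}(\tau)\,\d\zeta(y)\,\d\tau .
\end{equation}

\smallskip
\textbf{Step 2: several flights.} The event
$E=\{|U_N|\le M,\ T_N\le L+t_0\}\in\FF_N$ has probability at least $\frac12$. On
$E$, we have $t-T_N\in[\ell+1,T]$ for all $t\in[T-1,T]$. For $1\le k\le\ell$ and
$r\in[\ell+1,T]$, the $k$-fold convolution of $\one_{[1,T]}$ at $r$ equals
$(r-k)^{k-1}/(k-1)!\ge1/\ell!$. Apply \eqref{eq:onestep} $k$ times, starting from
the index $N$. On $E$, for $1\le k\le\ell$ and $t\in[T-1,T]$, we get
\begin{equation}\label{eq:ksteps}
\PP_z\big(|U_{N+k}|\le M,\ X_{N+k}\in\d y,\ T_{N+k}\in\d t\mid\FF_N\big)
\ge\frac{c^\ell}{\ell!}\,J_k(X_N,y)\,\d\zeta(y)\,\d t .
\end{equation}

\smallskip
\textbf{Step 3: the last flight.} Suppose that the collision in \eqref{eq:ksteps}
takes place at time $t=T-s$, $s\in(0,1)$, and that the particle leaves $y$ with a
velocity $w$ such that $\sigma(y,w)>1$. Such velocities satisfy $|w|\le M$, so
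their density is at least $c_M|w\cdot n_y|$. Then $Z_T=(y+sw,w)$, and $N+k$ is the
index of the last collision before time $T$. These events are therefore disjoint
for different $k$. Summing over $k\le\ell$ and using Lemma~\ref{lem:geom}, we find,
for every Borel set $A\subset G$,
\[
\PP_z(Z_T\in A)\ge\frac{c^\ell c_Mc_\Omega}{2\,\ell!}
\int_0^1\!\!\int_{\Sigma_-}\one_{\{\sigma(y,w)>1\}}\,\one_A(y+sw,w)\,
|w\cdot n_y|\,\d w\,\d\zeta(y)\,\d s .
\]
By \eqref{eq:cov}, the right-hand side equals $\int_A\nu$ for a function $\nu\ge0$
which does not depend on $z$. The mass of $\nu$ is positive by \eqref{eq:ball}, and
the choice $A=G$ shows that it is at most $1$. It remains to integrate against
$\phi(z)\,\d z$ over $\{\sigma\le L\}$.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:main}}

Choose an integer $L\ge2$, then $T,\nu,\delta$ by Proposition~\ref{prop:DH}, and
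then an integer $\Lambda\ge L$, in such a way that
\begin{equation}\label{eq:choice}
2^{d+2}C_0\sum_{i\ge L}i^{-d-1}\le\frac18,\qquad
\Big(1-\frac\delta2\Big)\Big(1+\frac T\Lambda\Big)^{d+1}\le1 .
\end{equation}
Let $h=f-g$ and define $a_k,b_k$ by \eqref{eq:ab}. We may assume that $[h]_p=1$.
Then $a_k\le1$ and $b_0(s)\le(1+s)^{-p}$.

\smallskip
\textbf{Step 1: the two inequalities.} The positive and negative parts $\phi_\pm$
of $S_kh$ both have mass $a_k/2$. By Proposition~\ref{prop:DH},
$S_T\phi_\pm\ge\mu\nu$ with $\mu=a_k/2-b_k(L)$. Hence
\[
a_{k+T}\le\langle S_T\phi_+-\mu\nu\rangle+\langle S_T\phi_--\mu\nu\rangle
=a_k-2\mu\delta ,
\]
which is \eqref{eq:A}. Proposition~\ref{prop:tail} gives
$b_{k+1}(s)\le b_k(s+1)+C_0s^{-d-1}a_k$ for $s\ge1$, and \eqref{eq:B} follows by
iteration.

\smallskip
\textbf{Step 2: the induction.} Let $A=8(\Lambda+T)^p$. We claim that
\begin{equation}\label{eq:claim}
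a_k\le A\,(\Lambda+k)^{-p}\qquad\text{for all }k\ge0 .
\end{equation}
This is clear for $k<T$. We assume it for all indices up to $k$, and prove it for
$k+T$. Since $p\le d+1$, all $\xi,\eta>0$ satisfy
\[
\xi^{-d-1}\eta^{-p}\le\min(\xi,\eta)^{-d-1}\max(\xi,\eta)^{-p}
\le2^{d+1}\big(\xi^{-d-1}+\eta^{-d-1}\big)(\xi+\eta)^{-p}.
\]
We use this in \eqref{eq:B} with $\xi=L+j$ and $\eta=\Lambda+k-1-j$. Each of them
runs over distinct integers $\ge L$, and $\xi+\eta\ge\Lambda+k$. The first
condition in \eqref{eq:choice} gives
\[
b_k(L)\le\frac1{(1+k)^p}+\frac{A}{8(\Lambda+k)^p}\le\frac{A}{4(\Lambda+k)^p},
\]
where we used $\Lambda+k\le\Lambda(1+k)$. By \eqref{eq:A} and the second condition
in \eqref{eq:choice},
\[
a_{k+T}\le\Big(1-\frac\delta2\Big)\frac{A}{(\Lambda+k)^p}
\le\frac{A}{(\Lambda+k+T)^p}.
\]
This proves \eqref{eq:claim}. For real $t\ge0$ we obtain
$\|S_th\|_{L^1}\le a_{\lfloor t\rfloor}\le A(1+t)^{-p}$, because $\Lambda\ge2$. The
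theorem holds with $C=8(\Lambda+T)^{d+1}$. \qed

\subsection{Proof of Corollary \ref{cor:steady}}

By Lemma~\ref{lem:semigroup}, the non-negative steady states of mass $1$ are
exactly the probability densities fixed by $(S_t)_{t\ge0}$. Let $g$ be the uniform
probability density on $\Omega\times\{D\le|v|\le2D\}$, a set on which $\sigma\le1$.

\smallskip
\textbf{Step 1: existence and rate.} By Proposition~\ref{prop:tail},
$[S_tg-g]_{d+1}$ is bounded for $t\in[0,1]$. Theorem~\ref{thm:main} gives
$\|S_{k+t}g-S_kg\|_{L^1}=O(k^{-d-1})$ for these $t$. So $S_kg$ converges in $L^1$ to
a probability density $f_\infty$ fixed by the semigroup. Iterating
Proposition~\ref{prop:tail}, we get for $s\ge1$
\[
\int_{\{\sigma>s\}}S_kg\le C_0\sum_{j\ge0}(s+j)^{-d-1}\le2C_0s^{-d},
\]
so $[f_\infty]_d<\infty$. The rate follows from Theorem~\ref{thm:main} applied to
$f$ and $f_\infty$. A bounded $f\in L^1(G)$ has $[f]_d<\infty$, since $\sigma>s$
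implies $|v|<D/s$.

\smallskip
\textbf{Step 2: uniqueness.} Let $h$ be the difference of two such steady states,
and put $h_s=h\one_{\{\sigma\le s\}}-\langle h\one_{\{\sigma\le s\}}\rangle g$. Then
$\langle h_s\rangle=0$, $[h_s]_1<\infty$, and
$\|h\|_{L^1}=\|S_th\|_{L^1}\le\|h-h_s\|_{L^1}+\|S_th_s\|_{L^1}$. Letting
$t\to\infty$ and then $s\to\infty$ gives $h=0$.

\smallskip
\textbf{Step 3: moments.} By Lemma~\ref{lem:kernel}(i) and Minkowski's inequality,
$\EE|V|^d\le\kappa^d|u|^d$ for large $|u|$, and $\EE|V|^d$ is bounded for the
remaining $u$. By Lemma~\ref{lem:kernel}(ii), there is thus a constant $C_2$ such
that, for all $x$ and $u$,
\[
\EE|V|^d-|u|^d\le-(1-\kappa^d)|u|^d+C_2\,\PP(\sigma(x,V)>1).
\]
Start the particle from $z=(x,v)$ and let $N'$ be the first $k$ with $T_k>1$, so
that $U_{N'}$ is its velocity at time $1$. Sum the last inequality over the
collisions $k<\min(N',j)$, keeping the negative term only for $k=0$, and let
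$j\to\infty$ using Fatou's lemma. As the events $\{T_k\le1,\ \tau_{k+1}>1\}$ are
disjoint,
\[
\EE_z|U_{N'}|^d\le|v|^d-(1-\kappa^d)|v|^d\,\one_{\{\sigma(z)\le1\}}+C_2
\le\kappa^d|v|^d+D^d+C_2 .
\]
Hence $\int_G|v|^dS_kg$ is bounded in $k$, and $\int_G|v|^df_\infty<\infty$.
Together with $[f_\infty]_d<\infty$, this gives $\|f_\infty\|_{m_p}<\infty$ for
$0<p<d$. \qed

\end{document}
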